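\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\NN}{\mathsf N}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sorting Times of Extended Promotion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extended promotion, introduced by Defant and Kravitz, sorts every labeling of an $n$-element poset into a linear extension in at most $n-1$ iterations. We determine the entire distribution of the number of iterations for every series-parallel poset, in terms of a random linear extension of the poset and the descents of a random linear extension of its conjugate. It follows that this distribution is computable in polynomial time and that bubble sort, which is the case of a chain, is stochastically the slowest within this class. For every rooted forest, we express the gap between $n$ and the expected sorting time in terms of hook lengths, up to an absolute constant factor; for products of a fixed number of chains, we determine the gap up to a power of $\log n$. Finally, we give a negative answer to the question of whether the number $a_k$ of labelings sorted by $k$ iterations is log-concave in $k$. The inequality $a_0a_2\leq a_1^2$ holds for all posets, but any finite set of the later log-concavity inequalities can fail, by factors exponential in $n$.
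\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}

Let $P$ be a poset with $n$ elements, and write $[n]=\{1,\ldots,n\}$. We identify each \emph{labeling} of $P$, meaning each bijection $w:P\to[n]$, with the word $w^{-1}(1)\cdots w^{-1}(n)$. Such a word is a \emph{linear extension} if $x$ stands to the left of $y$ whenever $x<_Py$. We write $\LL(P)$ for the set of linear extensions.

Sch\"utzenberger's promotion \cite{Sch} is a much-studied permutation of $\LL(P)$; see the survey \cite{StanleyPromotion}. Defant and Kravitz \cite{DK} extended it to a noninvertible map $\partial$ on the set of all labelings and proved that $\partial^{n-1}(w)$ is always a linear extension. The \emph{sorting time} $T(w)$ is the least $k\geq0$ such that $\partial^k(w)\in\LL(P)$. The basic enumerative problem about $\partial$ is to understand the numbers
\[a_k(P)=|\{w:T(w)\leq k\}|,\]
or equivalently the distribution of $T$ on a uniformly random labeling. When $P$ is a chain, $\partial$ is one pass of bubble sort, and the classical analysis \cite[Section 5.2.2]{Knuth} gives
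\begin{equation}\label{eq:bubble}
a_k(P)=k!\,(k+1)^{n-k}\quad\text{and}\quad\EE T=n-\sqrt{\pi n/2}+O(1).
\end{equation}

For other posets, most earlier work concerns the two ends of the sequence $(a_k(P))$. Defant and Kravitz found a formula for $a_1(P)$. They also counted the \emph{tangled} labelings (those with $T=n-1$) of inflated rooted forests, and they conjectured that there are never more than $(n-1)!$ tangled labelings. Hodges \cite{Hodges} counted the labelings with $T=n-2$ for a class containing the rooted trees and outlined an approach to $T=n-j$ for fixed $j$. Bayer, Chau, Denker, Goff, Kimble, Lee, and Liang \cite{Bayer} verified the conjecture for further families, showed that the differences $a_k-a_{k-1}$ need not be unimodal, and determined all of the $a_k$ for ordinal sums of antichains.

Defant and Kravitz \cite[Section 5]{DK} also posed three problems about the rest of the sequence. Singling out rooted trees and products of chains, they asked for the enumeration of the labelings with $T\leq2$ and for estimates of $\EE T$. They further asked whether $a_0(P),\ldots,a_{n-1}(P)$ is log-concave for every $P$; it is for ordinal sums of antichains \cite{Bayer}. In this article, we find all of the $a_k$ for all series-parallel posets (which include the rooted trees), estimate $\EE T$ for both of the proposed families, and settle the question about log-concavity.

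Our main tool is a way of undoing many promotions at once. The idea of recording a small amount of data in order to invert a sequence of promotion-like steps goes back to the injection of Bj\"orner and Wachs \cite{BW}, and promotion also underlies the injective proof of Sidorenko's inequality \cite{Sid} in \cite{CPP} (see also \cite{GG}). Those maps are not iterates of $\partial$, and the data that we record are different.

\subsection{Outline and Summary of Main Results}

In Section~\ref{sec:encoding}, we show that $k$ promotions can be undone if one remembers only how many times each element was used. In Section~\ref{sec:sp}, we prove our main theorem (Theorem~\ref{thm:main}), which describes the distribution of $T$ for every series-parallel poset. For a rooted forest, it reads as follows. Choose a uniformly random linear extension $\ell$, and let each element $x$ independently point to a uniformly random element $f(x)\leq_Px$. Then
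\[\Pr(T\leq k)=\Pr(\text{the first $n-k$ letters of $\ell$ all lie in the image of $f$}).\]
We deduce that every series-parallel poset satisfies $a_k(P)\geq k!\,(k+1)^{n-k}$ for all $k$, and that the numbers $a_k(P)$ can be computed in polynomial time. In Section~\ref{sec:expected}, we determine $n-\EE T$ up to an absolute constant factor for every rooted forest (Theorem~\ref{thm:forest}) and up to logarithmic factors for products of chains (Theorem~\ref{thm:product}). In Section~\ref{sec:lc}, we prove that $a_0a_2\leq a_1^2$ for every poset (Theorem~\ref{thm:first}) and that the subsequent log-concavity inequalities can fail in any prescribed finite pattern (Theorem~\ref{thm:fail}). Section~\ref{sec:open} lists some problems that remain.

\subsection{Notation and Terminology}

Subsets of $P$ carry the induced order, and a word with distinct letters is regarded as a labeling of the subposet formed by those letters. We write $\one_C$ for the indicator function of a set $C$ and $\supp\mu$ for the support of a function $\mu$. The \emph{hook length} of $x\in P$ is $h_x=|\{y\in P:y\leq_Px\}|$.

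We denote the disjoint union of two posets by $P_1\sqcup P_2$ and their ordinal sum, with $P_1$ at the bottom, by $P_1\oplus P_2$. A poset is \emph{series-parallel} if it can be built from single elements using these two operations. An example is a \emph{rooted forest}, in which no element is covered by two others. A poset is \emph{$\NN$-free} if it has no four elements whose only relations are $z'<v$, $z<v$, and $z<y$. This four-element poset is neither a disjoint union nor an ordinal sum of smaller posets, so series-parallel posets are $\NN$-free.

The \emph{order polytope} of $P$ is the set of order-preserving maps $\xi:P\to[0,1]$ \cite{StanleyPolytopes}. Its volume is $|\LL(P)|/n!$. The relative order of the coordinates of a uniformly random point is a uniformly random linear extension, and it is independent of the sorted list of coordinates, which is distributed as a sorted list of $n$ independent uniform samples from $[0,1]$.

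\section{Undoing Iterated Promotions}\label{sec:encoding}

We first recall the definition of $\partial$. Let $v_1$ be the first letter of a labeling $w$. As long as $v_i$ is not maximal in $P$, let $v_{i+1}$ be the leftmost letter of $w$ that is greater than $v_i$. This produces the \emph{promotion chain} $v_1<_P\cdots<_Pv_m$. To obtain $\partial(w)$, write $v_i$ in the place of $v_{i+1}$ for each $i<m$, erase the first letter, and append $v_m$.

An element $x$ is \emph{$w$-golden} if all elements greater than $x$ stand to its right in $w$. Thus, $w$ is a linear extension exactly when all of its letters are $w$-golden. We will use three results of Defant and Kravitz.

\begin{proposition}[{\cite[Proposition 2.2, Lemma 2.6, and the proof of Proposition 4.1]{DK}}]\label{prop:DK}
Let $w$ and $w'$ be labelings of an $n$-element poset.
\begin{enumerate}
\item One obtains $\partial(w)$ from $w$ by swapping the letters in positions $i$ and $i+1$, for $i=1,\ldots,n-1$ in turn, except when the left letter is less than the right one.
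\item For $j\leq k\leq n$, the last $j$ letters of $\partial^k(w)$ form an upper order ideal.
\item If the last letter $c$ of $w'$ is maximal, then taking promotion chains is a bijection from $\partial^{-1}(w')$ to the set of chains that contain $c$ and consist of $w'$-golden elements.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:golden}
Every element of the promotion chain of $w$ is $w$-golden, and every $w$-golden element is $\partial(w)$-golden.
\end{lemma}
\begin{proof}
The element $v_1$ is the first letter. An element greater than $v_{i+1}$ is also greater than $v_i$, so it stands to the right of $v_{i+1}$. This proves the first claim. The $v_i$ are $\partial(w)$-golden by Proposition~\ref{prop:DK}(3). Under $\partial$, they move to the right, while the other letters keep their relative order. Hence, a $w$-golden element outside the chain also remains golden.
\end{proof}

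It is convenient to discard the last letter after each promotion. Put $w_0=w$. For $i\in[n]$, let $C_i$ be the promotion chain of $w_{i-1}$, let $c_i$ be its largest element, and define $w_i$ by
\[\partial(w_{i-1})=w_ic_i.\]
Since $c_i$ is maximal among the letters of $w_{i-1}$, the letters of $w_i$ form a lower order ideal $J_i$ of $P$. By Proposition~\ref{prop:DK}(1), the word $w_k$ is the prefix of $\partial^k(w)$ of length $n-k$. Proposition~\ref{prop:DK}(2) then shows that $T(w)\leq k$ if and only if $w_k\in\LL(J_k)$, which happens if and only if $w_kc_k\cdots c_1\in\LL(P)$. For $\ell\in\LL(P)$, let $\WW_k(\ell)$ be the set of labelings $w$ with $w_kc_k\cdots c_1=\ell$. We have
\begin{equation}\label{eq:fibers}
a_k(P)=\sum_{\ell\in\LL(P)}|\WW_k(\ell)|.
\end{equation}

\begin{definition}
For $U\subseteq P$, let $\MM(U)$ be the set of functions on $P$ of the form $\sum_{u\in U}\one_{E_u}$, where $E_u$ is a chain with largest element $u$. Let $U_k(\ell)$ be the set of the last $k$ letters of $\ell$.
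\end{definition}

\begin{theorem}\label{thm:encoding}
Let $P$ be any $n$-element poset, let $\ell\in\LL(P)$, and let $0\leq k\leq n$. The map $w\mapsto\one_{C_1}+\cdots+\one_{C_k}$ is an injection from $\WW_k(\ell)$ to $\MM(U_k(\ell))$. Its image contains every function in $\MM(U_k(\ell))$ whose support is $\NN$-free.
\end{theorem}

\begin{example}
Let $P=\{1,2,3,4\}$, where $1$ and $2$ are minimal and both lie below $3<_P4$. For $w=2431$, we find $C_1=\{2,4\}$, $w_1=231$, $C_2=\{2,3\}$, and $w_2=21$. Thus, $w\in\WW_2(2134)$, and $w$ is encoded by the function with values $(0,2,1,1)$.
\end{example}

The proof requires two lemmas. Suppose that $w'$ is a word with last letter $c$ and that $S$ is a set of its letters containing $c$. The \emph{greedy chain} of $S$ in $w'$ is obtained by starting at $c$ and repeatedly moving to the rightmost element of $S$ that is less than the current element, for as long as one exists. If all elements of $S$ are $w'$-golden, then each step is a cover relation of $S$, so the greedy chain is a maximal chain of $\{x\in S:x\leq_Pc\}$.

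\begin{lemma}\label{lem:greedy}
Let $w'$ be a labeling whose last letter $c$ is maximal, and let $S$ be a set of $w'$-golden elements containing $c$. There is exactly one $w\in\partial^{-1}(w')$ such that the promotion chain of $w$ is contained in $S$ and all elements of $S$ are $w$-golden. Its promotion chain is the greedy chain of $S$ in $w'$.
\end{lemma}
\begin{proof}
Let $C=\{v_1<_P\cdots<_Pv_m=c\}$ be a chain in $S$, and let $w$ be the corresponding preimage from Proposition~\ref{prop:DK}(3). In $w$, the letter $v_1$ comes first, each other $v_i$ takes the place that $v_{i-1}$ has in $w'$, and the remaining letters keep their relative order. The elements of $C$ are $w$-golden by Lemma~\ref{lem:golden}. An element $z\in S\setminus C$ is $w$-golden if and only if, whenever $z<_Pv_i$, we have $i>1$ and $v_{i-1}$ stands to the right of $z$ in $w'$. The elements of $C$ appear in increasing order in $w'$. Hence, all of $S$ is $w$-golden if and only if no element of $S$ is less than $v_1$ and, for each $i>1$, the rightmost element of $S$ less than $v_i$ is $v_{i-1}$. This says that $C$ is the greedy chain.
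\end{proof}

\begin{lemma}\label{lem:exchange}
Let $c$ be a minimal element of $U\subseteq P$, and let $\mu\in\MM(U)$ have $\NN$-free support $S$. If $C$ is a maximal chain of $\{x\in S:x\leq_Pc\}$, then $\mu-\one_C\in\MM(U\setminus\{c\})$.
\end{lemma}
\begin{proof}
Choose a representation $\mu=\sum_u\one_{E_u}$ in which $E_c$ and $C$, read from the top, agree for as long as possible. Suppose that $E_c\neq C$, and let $v$ be the lowest element of their common top segment. Then $v$ is not minimal in $S$, so $C$ continues with an element $z$ that $v$ covers in $S$. We have $z\notin E_c$, so $z\in E_u$ for some $u\neq c$. Since $z<_Pc$, we have $z\notin U$. Hence, $E_u$ has a lowest element $y$ greater than $z$.

Let $X=\{x\in E_c:x<_Pv\}$. If all elements of $X$ are less than $z$, move $z$ from $E_u$ to $E_c$. Otherwise, the largest element $z'$ of $X$ is incomparable with $z$. In this case, we claim that $z'<_Py$. If not, then $y$ is incomparable with $z'$, because $y\leq_Pz'$ would imply $z<_Pz'$. It is also incomparable with $v$, because $y\geq_Pv$ would imply $z'<_Py$, and $y<_Pv$ would contradict the fact that $v$ covers $z$. Then $z',v,z,y$ violate $\NN$-freeness, which proves the claim. We may therefore exchange the part $X$ of $E_c$ with the part $\{x\in E_u:x\leq_Pz\}$ of $E_u$. In both cases, the common top segment has become longer, which is a contradiction.
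\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
The linear extension $\ell$ determines $w_k$, the elements $c_1,\ldots,c_k$, and the ideals $J_0,\ldots,J_k$. Given $w\in\WW_k(\ell)$, put
\[\mu_i=\one_{C_1}+\cdots+\one_{C_i}\quad\text{and}\quad S_i=J_{i-1}\cap\supp\mu_i.\]
By Lemma~\ref{lem:golden}, all elements of $S_i$ are golden in both $w_{i-1}$ and $w_ic_i$. Lemma~\ref{lem:greedy} shows that
\begin{equation}\label{eq:greedy}
C_i\text{ is the greedy chain of }S_i\text{ in }w_ic_i.
\end{equation}
Thus, $w_i$ and $\mu_i$ determine $w_{i-1}$ and $\mu_{i-1}$, and injectivity follows.

Now let $\mu_k\in\MM(U_k(\ell))$ have $\NN$-free support. We construct $w_i$ and $\mu_i$ for decreasing $i$ so that $\mu_i\in\MM(\{c_1,\ldots,c_i\})$ and all elements of $J_i\cap\supp\mu_i$ are $w_i$-golden. These conditions hold for $i=k$ because $w_k$ is a linear extension. If they hold for some $i\geq1$, then we can apply Lemma~\ref{lem:greedy} to the word $w_ic_i$ and the set $S_i=J_{i-1}\cap\supp\mu_i$. We obtain a word $w_{i-1}$ in which all elements of $S_i$ are golden and whose promotion chain $C_i$ is a maximal chain of $\{x\in\supp\mu_i:x\leq_Pc_i\}$. Since $c_i$ is minimal in $\{c_1,\ldots,c_i\}$ and $\supp\mu_i\subseteq\supp\mu_k$, Lemma~\ref{lem:exchange} shows that $\mu_{i-1}=\mu_i-\one_{C_i}$ lies in $\MM(\{c_1,\ldots,c_{i-1}\})$. At the end, $\mu_0=0$, so $w_0$ is an element of $\WW_k(\ell)$ that maps to $\mu_k$.
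\end{proof}

We record a consequence of \eqref{eq:greedy} for use in Section~\ref{sec:lc}.

\begin{lemma}\label{lem:skip}
Let $w\in\WW_k(\ell)$, let $j<i\leq k$, and let $x<_Py$ be consecutive elements of $C_i$. Suppose that $z\in C_j$ satisfies $z<_Py$ and that neither $x$ nor $z$ lies in $C_{i+1}\cup\cdots\cup C_k$. Then $\ell(z)\leq\ell(x)$.
\end{lemma}
\begin{proof}
We have $z\in S_i$, so $z$ stands weakly to the left of $x$ in $w_i$ by \eqref{eq:greedy}. The remaining $k-i$ promotions do not change the relative order of $x$ and $z$.
\end{proof}

\section{Sorting Times of Series-Parallel Posets}\label{sec:sp}

Throughout this section, $P$ is a series-parallel poset, and we fix one way of building it from single elements.

\begin{definition}
The \emph{conjugate} $P^*$ is the poset on the same set that is obtained by interchanging the two operations:
\[(P_1\sqcup P_2)^*=P_1^*\oplus P_2^*\quad\text{and}\quad(P_1\oplus P_2)^*=P_1^*\sqcup P_2^*.\]
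For $\sigma\in\LL(P^*)$, let $D(\sigma)$ be the set of letters $y$ that are immediately followed in $\sigma$ by a letter $x$ with $x<_Py$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $P$ be an $n$-element series-parallel poset. For $0\leq k\leq n$, we have
\[a_k(P)=|\{(\ell,\sigma)\in\LL(P)\times\LL(P^*):D(\sigma)\subseteq U_k(\ell)\}|.\]
Equivalently, if $\ell$ and $\sigma$ are independent and uniformly random, then $n+1-T$ has the same distribution as $\min\left(\{\ell(y):y\in D(\sigma)\}\cup\{n+1\}\right)$.
\end{theorem}

The case $k=n$ is the identity $|\LL(P)||\LL(P^*)|=n!$, which is the equality case of Sidorenko's inequality \cite{Sid}.

\begin{example}
Let $P=\{x<y\}\sqcup\{x'<y'\}$. Then $P^*$ has four linear extensions, and $D(\sigma)$ runs through the four subsets of $\{y,y'\}$. Of the six linear extensions of $P$, four end with $y$ and $y'$ in some order, and the other two have exactly one of these elements among their last two letters. Hence, $a_2(P)=4\cdot4+2\cdot2=20$. The full sequence is $6,12,20,24$.
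\end{example}

We give two applications before turning to the proof. The first compares $P$ with a chain. Its case $k=n-2$ says that $P$ has at most $(n-1)!$ tangled labelings, so the conjecture of Defant and Kravitz holds for series-parallel posets.

\begin{corollary}\label{cor:slowest}
Every $n$-element series-parallel poset $P$ satisfies $a_k(P)\geq k!\,(k+1)^{n-k}$ for $0\leq k\leq n$. In particular, $\EE T\leq n-\sqrt{\pi n/2}+O(1)$.
\end{corollary}
\begin{proof}
Given a pair $(\ell,\sigma)$, let $\rho$ be the permutation of $[n]$ obtained by applying $\ell$ to each letter of $\sigma$. The map $(\ell,\sigma)\mapsto\rho$ is a bijection (compare \cite{GG}), as one sees by induction. Indeed, if $P=P_1\sqcup P_2$, then a pair for $P$ amounts to a pair for $P_1$, a pair for $P_2$, and the set of the first $|P_1|$ entries of $\rho$. If $P=P_1\oplus P_2$, then the third piece of data is instead the set of positions of the $|P_1|$ smallest entries. In both cases, the two smaller pairs record the relative orders within the two resulting subwords of $\rho$.

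If $y\in D(\sigma)$, then $\ell(y)$ is immediately followed in $\rho$ by a smaller entry. Hence, Theorem~\ref{thm:main} counts every $\rho$ in which none of $1,\ldots,n-k$ is immediately followed by a smaller entry. Such a permutation is obtained by ordering the $k$ largest entries and distributing the others among the $k+1$ gaps, in increasing order within each gap. This proves the first claim, and the second follows by comparison with \eqref{eq:bubble}.
\end{proof}

A \emph{hook function} on $P$ is a map $f:P\to P$ such that $f(x)\leq_Px$ for all $x$.

\begin{corollary}\label{cor:forest}
Let $P$ be an $n$-element rooted forest. If $\ell$ is a uniformly random linear extension and $f$ is an independent uniformly random hook function, then $n+1-T$ has the same distribution as $\min\left(\{\ell(x):x\notin f(P)\}\cup\{n+1\}\right)$.
\end{corollary}
\begin{proof}
We recursively construct a bijection $\sigma\mapsto f$ from $\LL(P^*)$ to the set of hook functions such that $D(\sigma)=P\setminus f(P)$. Single elements and disjoint unions are immediate, so let $P=Q\oplus\{u\}$. Then $\sigma$ arises by inserting $u$ into some $\sigma'\in\LL(Q^*)$, and we define $f$ on $Q$ using $\sigma'$. If $u$ is inserted at the end, put $f(u)=u$; then $D(\sigma)=D(\sigma')$. If it is inserted at the beginning, let $f(u)$ be the last letter of $\sigma'$, which is not in $D(\sigma')$. Otherwise, let $f(u)$ be the letter preceding $u$. In the last two cases, $D(\sigma)=(D(\sigma')\cup\{u\})\setminus\{f(u)\}$, as required.
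\end{proof}

By \eqref{eq:fibers} and Theorem~\ref{thm:encoding}, proving Theorem~\ref{thm:main} amounts to computing $|\MM(U)|$. To make an induction work, we allow additional chains, which one should picture as arriving from higher up in a larger poset. For $U\subseteq P$ and $m\geq0$, let $\MM_P(U,m)$ be the set of sums of a function in $\MM(U)$ and the indicator functions of $m$ arbitrary (possibly empty) chains. On the other side, we use barred permutations in the manner of Gessel and Stanley \cite{GS}. Let $\BB_P(U,m)$ be the set of words that are obtained by inserting $m$ identical bars into a linear extension of $P^*$ and in which no letter $y\notin U$ is immediately followed by a letter $x<_Py$. We write $U_1=U\cap P_1$ and $U_2=U\cap P_2$.

\begin{lemma}\label{lem:count}
For every $U\subseteq P$ and $m\geq0$, the sets $\MM_P(U,m)$ and $\BB_P(U,m)$ have the same size $F_P(U,m)$. This size is $m+1$ if $|P|=1$. With the convention $F_P(U,-1)=0$, we have
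\begin{align}
F_{P_1\sqcup P_2}(U,m)&=\sum_{i=0}^m\bigl(F_{P_1}(U_1,i)-F_{P_1}(U_1,i-1)\bigr)F_{P_2}(U_2,m-i),\label{eq:union}\\
F_{P_1\oplus P_2}(U,m)&=F_{P_1}(U_1,m+|U_2|)\,F_{P_2}(U_2,m).\label{eq:sum}
\end{align}
\end{lemma}
\begin{proof}
The case $|P|=1$ is clear, so it suffices to check both recurrences for both families.

Let $P=P_1\sqcup P_2$. The sets $\MM_{P_1}(U_1,i)$ increase with $i$, and classifying $\mu\in\MM_P(U,m)$ by the least $i$ such that $\mu|_{P_1}\in\MM_{P_1}(U_1,i)$ gives \eqref{eq:union}. For the barred words, cut just after the last letter of $P_1$. This yields an element of some $\BB_{P_1}(U_1,i)$ that does not end in a bar, together with an arbitrary element of $\BB_{P_2}(U_2,m-i)$. We again obtain \eqref{eq:union}.

Now let $P=P_1\oplus P_2$. A chain of $P$ is an arbitrary union of a chain of $P_1$ and a chain of $P_2$. The $m$ additional chains and the chains indexed by $U_2$ are unconstrained in $P_1$, which gives \eqref{eq:sum} for $\MM$. Given $\beta\in\BB_P(U,m)$, form $\beta_2$ by deleting the letters of $P_1$. Form $\beta_1$ by deleting the letters of $P_2\setminus U_2$ and turning the letters of $U_2$ into bars. The bars and the letters of $U_2$ cut each of $\beta,\beta_1,\beta_2$ into $m+|U_2|+1$ possibly empty segments. In each segment of $\beta$, the letters of $P_1$ precede those of $P_2\setminus U_2$. Hence, letters that are adjacent in $\beta_1$ are adjacent in $\beta$, and each letter of $P_2\setminus U_2$ is followed by the same symbol in $\beta_2$ as in $\beta$. It follows that
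\[(\beta_1,\beta_2)\in\BB_{P_1}(U_1,m+|U_2|)\times\BB_{P_2}(U_2,m).\]
Every such pair comes from exactly one $\beta\in\BB_P(U,m)$, which is obtained by inserting each segment of $\beta_1$ at the start of the corresponding segment of $\beta_2$. This gives \eqref{eq:sum} for $\BB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $P$ is $\NN$-free, Theorem~\ref{thm:encoding} and Lemma~\ref{lem:count} give
\[|\WW_k(\ell)|=|\MM_P(U_k(\ell),0)|=|\BB_P(U_k(\ell),0)|=|\{\sigma\in\LL(P^*):D(\sigma)\subseteq U_k(\ell)\}|.\]
Summing over $\ell$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:poly}
The numbers $a_0(P),\ldots,a_{n-1}(P)$ of a series-parallel poset can be computed in time polynomial in $n$.
\end{corollary}
\begin{proof}
Let $g_P(k,m)=\sum_{\ell\in\LL(P)}F_P(U_k(\ell),m)$, so that $a_k(P)=g_P(k,0)$. Write $n_i=|P_i|$, and sum \eqref{eq:union} and \eqref{eq:sum} over $\ell$. With $\kappa=\min\{k,n_2\}$, we obtain
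\begin{align*}
g_{P_1\sqcup P_2}(k,m)&=\sum_{j}\binom kj\binom{n_1+n_2-k}{n_1-j}\sum_{i=0}^m\bigl(g_{P_1}(j,i)-g_{P_1}(j,i-1)\bigr)g_{P_2}(k-j,m-i),\\
g_{P_1\oplus P_2}(k,m)&=g_{P_1}(k-\kappa,m+\kappa)\,g_{P_2}(\kappa,m).
\end{align*}
A construction of $P$ can be found by repeatedly taking connected components of the comparability graph or its complement. For each of the $2n-1$ posets $Q$ in this construction, we need only the values with $k\leq|Q|$ and $m\leq n-|Q|$, and these have $O(n\log n)$ digits.
\end{proof}

\section{Expected Sorting Times}\label{sec:expected}

Let $P$ be a rooted forest, and let $P^\circ$ be its set of nonminimal elements. The probability that $x$ is not in the image of a uniformly random hook function is
\[p_x=\prod_{y\geq_Px}\left(1-\frac1{h_y}\right),\]
which is positive exactly when $x\in P^\circ$. Define
\[\Phi(t)=t\sum_{x\in P^\circ}\min\{1,t/p_x\}^{h_x-1},\]
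and let $\theta(P)$ be the largest $t\in(0,1]$ such that $\Phi(t)\leq1$.

\begin{theorem}\label{thm:forest}
There are absolute constants $\kappa_1,\kappa_2>0$ such that every $n$-element rooted forest $P$ satisfies
\[\kappa_1\,n\,\theta(P)\leq n-\EE T\leq\kappa_2\,n\,\theta(P).\]
\end{theorem}

\begin{example}
For a chain, $p_x=(h_x-1)/n$ and $\theta=\Theta(n^{-1/2})$, in agreement with \eqref{eq:bubble}. Now fix $d\geq2$, and let $P$ be a complete $d$-ary tree. Every $x\in P^\circ$ has $p_x\geq1/4$ and $h_x\geq d+1$, and a positive proportion of the elements have $h_x=d+1$. Hence, $\EE T=n-\Theta(n^{d/(d+1)})$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Let $f$ be a uniformly random hook function. Independently, take independent random variables $\eta_x\in[0,1]$ with $\Pr(\eta_x\leq t)=t^{h_x}$, and put
\[\xi_x^+=\prod_{y>_Px}\eta_y,\qquad\xi_x=\eta_x\xi_x^+,\qquad\zeta=\min\left(\{\xi_x:x\notin f(P)\}\cup\{1\}\right).\]
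The point $\xi$ is uniform in the order polytope. Indeed, for a uniform point, the coordinate of a root $x$ is distributed as the maximum of $h_x$ uniform samples, and the coordinates below it, divided by this maximum, are again uniform in their order polytope. The $j$-th smallest coordinate has mean $j/(n+1)$, so Corollary~\ref{cor:forest} gives $\EE(n+1-T)=(n+1)\EE\zeta$. Since $n-T\geq1$, it suffices to show that $\EE\zeta$ is within an absolute constant factor of $\theta=\theta(P)$. Note that $\Phi(t)/t$ is nondecreasing.

We first compare $\Phi$ with
\[\Psi(t)=\sum_{x\in P^\circ}p_x\min\{1,t/p_x\}^{h_x}.\]
We claim that $\Psi(t)\leq\Phi(t)\leq2\Psi(t)$ for $0<t\leq1$. The two sums differ only on $X=\{x\in P^\circ:p_x\leq t\}$, where the terms are $p_x$ and $t$, respectively. Let $p_x^+=\prod_{y>_Px}(1-1/h_y)$, so that $p_x^+-p_x=p_x/(h_x-1)$. For $y\in X$, telescoping along the path upward from $y$ gives
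\[t\leq p_y+\sum_{x\in X,\ x\geq_Py}\frac{p_x}{h_x-1}.\]
At most $h_x-1$ elements of $X$ are weakly below $x$, so summing over $y$ gives $t|X|\leq2\sum_{x\in X}p_x$. This proves the claim.

For the lower bound, fix $x\in P^\circ$, and write $h=h_x$. The hook lengths above $x$ are distinct integers greater than $h$, and $(1-1/j)^h\geq1-h/j$. Therefore,
\[\Pr(\xi_x\leq t)\leq\EE\left[(t/\xi_x^+)^h\right]=t^h\prod_{y>_Px}\frac{h_y}{h_y-h}\leq\left(\frac t{p_x^+}\right)^h\prod_{j>h}\frac{(1-1/j)^h}{1-h/j}=\left(\frac t{p_x^+}\right)^h\frac{h^h}{h!}\leq\left(\frac{et}{p_x}\right)^h.\]
A union bound gives $\Pr(\zeta\leq\theta/(2e))\leq\Psi(\theta/2)\leq\Phi(\theta/2)\leq1/2$. Hence, $\EE\zeta\geq\theta/(4e)$.

For the upper bound, we may assume that $\theta<1$, so that $\Phi(\theta)=1$. We use the standard negative correlation of occupied bins \cite{DR}. Conditioning on $x\notin f(P)$ amounts to choosing anew those values of $f$ that equal $x$, and this removes no other element from the image. By induction on $|Y|$, it follows that $\Pr(Y\subseteq f(P))\leq\prod_{x\in Y}(1-p_x)$ for every $Y\subseteq P^\circ$. For $\theta\leq t\leq1$, let
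\[Y_t=\{x\in P^\circ:\eta_x\leq t/p_x\}.\]
The elements of $P^\circ$ belong to $Y_t$ independently, so
\[\Pr(Y_t\subseteq f(P))\leq\prod_{x\in P^\circ}\left(1-p_x\min\{1,t/p_x\}^{h_x}\right)\leq e^{-\Psi(t)}\leq e^{-t/(2\theta)}.\]
Fix a linear extension of $P$. The event that $x$ is the first element of $Y_t\setminus f(P)$ in this linear extension is independent of $\xi_x^+$, and on this event we have $\zeta\leq t\xi_x^+/p_x$. Moreover,
\[\EE\left[(\xi_x^+)^2\right]=\prod_{y>_Px}\frac{h_y}{h_y+2}\leq(p_x^+)^2\prod_{j\geq3}\frac{j^3}{(j+2)(j-1)^2}=3(p_x^+)^2\leq12p_x^2.\]
Markov's inequality now yields $\Pr(\zeta>s)\leq e^{-t/(2\theta)}+12(t/s)^2$. For $s=u\theta$ with $1\leq u\leq1/\theta$, take $t=u^{1/4}\theta$. Integrating over $s$, we conclude that
\[\EE\zeta\leq\theta+\theta\int_1^\infty\left(e^{-u^{1/4}/2}+12u^{-3/2}\right)du=O(\theta).\qedhere\]
\end{proof}

Products of chains are generally not series-parallel, and our estimate for them is less precise. It does identify the exponent of the second-order term.

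\begin{theorem}\label{thm:product}
Let $P$ be an $n$-element product of $d$ chains of arbitrary lengths, and let $\lambda=(1+\ln n)^{d-1}$. Then
\[\tfrac23\sqrt{n/\lambda}-1\leq n-\EE T\leq2\sqrt{n\lambda}+1.\]
\end{theorem}
\begin{proof}
The hook length of $(x_1,\ldots,x_d)$ is $x_1\cdots x_d$. By summing over the first $d-1$ coordinates, we see that at most $r\lambda$ elements have $h_x\leq r$.

Let $r\in[n]$ and $k=n-r$, and suppose that $T(w)>k$. Then some letter $x$ of $w_k$ is not $w_k$-golden, and $h_x\leq|J_k|=r$. By Lemma~\ref{lem:golden}, $x$ lies in none of $C_1,\ldots,C_k$, so its label decreased by $1$ in each promotion. Thus, $w(x)>k$. A union bound gives $\Pr(n-T<r)\leq r^2\lambda/n$. Summing $\Pr(n-T\geq r)\geq\max\{0,1-r^2\lambda/n\}$ over $r$ proves the lower bound.

Now let $j\in[n]$. If $T(w)\leq n-j$, then the first $n-j-T(w)$ letters of $\partial^{T(w)}(w)$ form a lower order ideal. By Proposition~\ref{prop:DK}(1), they are among the first $n-j$ letters of $w$. In every case, therefore, $n-j-T(w)$ is at most the number of $x$ such that none of the last $j$ letters of $w$ is weakly below $x$. Hence,
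\[n-\EE T\leq j+\sum_{x\in P}e^{-jh_x/n}\leq j+\int_0^\infty\frac jn\,e^{-jr/n}\,r\lambda\,dr=j+\frac{n\lambda}j.\]
Take $j=\lceil\sqrt{n\lambda}\rceil$; if this exceeds $n$, the upper bound is trivial.
\end{proof}

\section{Log-Concavity}\label{sec:lc}

We return to arbitrary posets. The first log-concavity inequality is always true. Our proof follows Stanley's method \cite{StanleyAF} of deforming the order polytope; Chan and Pak \cite{CP} proved related correlation inequalities for the extreme letters of a linear extension.

\begin{theorem}\label{thm:first}
Every poset $P$ with $n\geq2$ elements satisfies $a_0(P)a_2(P)\leq a_1(P)^2$.
\end{theorem}
\begin{proof}
Let $\gamma(x)$ be the number of chains with largest element $x$, and note that $\gamma$ is order-preserving. Writing $c_1$ and $c_2$ for the last and second-to-last letters of $\ell\in\LL(P)$, we deduce from Theorem~\ref{thm:encoding} that
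\[a_1=\sum_\ell\gamma(c_1)\quad\text{and}\quad a_2\leq\sum_\ell\gamma(c_1)\gamma(c_2).\]
For $t\geq0$, let $V(t)$ be the volume of the set of order-preserving maps $\xi:P\to\mathbb R$ with $0\leq\xi\leq1+t\gamma$. The Brunn--Minkowski inequality shows that $V^{1/n}$ is concave. Classifying $\xi$ by the upper order ideal $U=\{x:\xi_x>1\}$ gives
\[V(t)=\sum_U\frac{|\LL(P\setminus U)|}{(n-|U|)!}\,\nu(U)\,t^{|U|},\]
where $\nu(U)$ is the volume of the set of order-preserving maps $g:U\to\mathbb R$ with $0\leq g\leq\gamma$. We have $\nu(\{x\})=\gamma(x)$. If $x$ and $y$ are incomparable, then $\nu(\{x,y\})=\gamma(x)\gamma(y)$. If $y<_Px$, then $\nu(\{x,y\})=\gamma(x)\gamma(y)-\gamma(y)^2/2\geq\gamma(x)\gamma(y)/2$. Therefore,
\[V(0)=\frac{a_0}{n!},\qquad V'(0)=\frac{a_1}{(n-1)!},\qquad V''(0)\geq\frac{a_2}{(n-2)!}.\]
Concavity gives $nV(0)V''(0)\leq(n-1)V'(0)^2$, and the theorem follows.
\end{proof}

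The next theorem shows that none of the later inequalities holds in general and that no finite collection of them implies another. It answers \cite[Question 5.3]{DK}.

\begin{theorem}\label{thm:fail}
Fix $K\geq3$ and arbitrary integers $\epsilon_2,\ldots,\epsilon_{K-1}$. There are posets $P_s$ with $\Theta(s)$ elements such that, as $s\to\infty$,
\[\log_2\frac{a_{k-1}(P_s)\,a_{k+1}(P_s)}{a_k(P_s)^2}=\epsilon_ks+O(\log s)\qquad\text{for }2\leq k\leq K-1.\]
\end{theorem}

The idea is as follows. By Theorem~\ref{thm:encoding}, a long chain in $P$ contributes an exponential factor to $a_k$ when one of $C_1,\ldots,C_k$ runs along it. We provide two kinds of routes for these promotion chains. The first is valuable but can be used profitably only once, while the second is less valuable but comes in many copies. Lemma~\ref{lem:skip} will prevent the two kinds from being used together. The best choice then changes as $k$ grows, and log-concavity fails at the point where it changes.

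\begin{definition}\label{def:gadget}
Let $\omega_0\geq0$ and $\omega_1\geq\cdots\geq\omega_K\geq0$ be integers, called \emph{weights}, and let $\Gamma,s,R$ be positive integers. The corresponding \emph{gadget} is the following poset. Its \emph{core} consists of disjoint chains, called \emph{blocks}, in three \emph{levels}:
\[X_0,\ldots,X_{2K};\qquad Y_0,\ldots,Y_{2K};\qquad Z_1,\ldots,Z_K.\]
We take $|X_0|=(\Gamma+\omega_0)s$ and $|Y_i|=(\Gamma+\omega_i)s$ for $i\in[K]$; all other blocks have $\Gamma s$ elements. Each $X_i$ lies entirely below $Y_i$. In addition, $X_1,\ldots,X_K$ lie below $Y_0$, and the first two levels lie below the third. We then add four antichains, each consisting of $R$ elements called \emph{anchors}. They lie, respectively, above $X_0$, below $X_1\cup\cdots\cup X_K$, above $Y_1\cup\cdots\cup Y_K$, and below $Y_0$. There are no further relations except those forced by transitivity, so each anchor is minimal or maximal in the gadget.
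\end{definition}

Call a linear extension of a gadget \emph{good} if all of $X_0$ precedes all of $X_1\cup\cdots\cup X_K$ and all of $Y_1\cup\cdots\cup Y_K$ precedes all of $Y_0$. The purpose of the anchors is to make this typical.

\begin{lemma}\label{lem:good}
If the core of a gadget has at most $q$ elements, then the proportion of its linear extensions that are not good is at most $100^q(20/27)^R$.
\end{lemma}
\begin{proof}
Choose a uniformly random point in the order polytope of the gadget. Let $\alpha_1$ be its largest coordinate on $X_0$, let $\alpha_2$ be its smallest on $X_1\cup\cdots\cup X_K$, let $\alpha_3$ be its largest on $Y_1\cup\cdots\cup Y_K$, and let $\alpha_4$ be its smallest on $Y_0$. After we integrate out the anchors, the density on the order polytope of the core is proportional to $H^R$, where
\[H=(1-\alpha_1)\,\alpha_2\,(1-\alpha_3)\,\alpha_4.\]
We always have $\alpha_2\leq\alpha_3$. If $\alpha_1\geq\alpha_2$, then $H\leq\alpha_2(1-\alpha_2)^2\leq4/27$. If $\alpha_3\geq\alpha_4$, then $H\leq\alpha_3^2(1-\alpha_3)\leq4/27$. Hence, the integral of $H^R$ over the points that are not good is at most $(4/27)^R\prod_B1/|B|!$, where $B$ ranges over the blocks.

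On the other hand, confine the coordinates on $X_0$ to $[0,0.01]$, those on the other $X_i$ to $[0.49,0.5]$, those on $Y_0$ to $[0.98,0.99]$, those on the other $Y_i$ to $[0.5,0.51]$, and those on the $Z_i$ to $[0.99,1]$. This region of the order polytope has volume at least $100^{-q}\prod_B1/|B|!$, and $H\geq1/5$ throughout it. Dividing the two estimates proves the lemma.
\end{proof}

For a gadget $G$ and $k\in[K]$, define
\[v_G(k)=\max\{\omega_0,\ \omega_1+\cdots+\omega_k\}.\]

\begin{lemma}\label{lem:value}
Fix $K$ and the weights of finitely many gadgets. Give all of the gadgets the same parameters $\Gamma,s,R$, and let $q$ be the total size of their cores. Take $\Gamma$ to be at least $5K$ times every weight, and take $R=\Gamma'q$, where $\Gamma'$ is a fixed integer with $100(K+1)(20/27)^{\Gamma'}\leq1$. Let $P$ be the ordinal sum of the gadgets, with a $K$-element antichain $A$ placed on top. For $k\in[K]$, as $s\to\infty$, we have
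\[\log_2\frac{a_k(P)}{a_0(P)}=s\sum_G\bigl(3\Gamma k+v_G(k)\bigr)+O(\log s).\]
\end{lemma}
\begin{proof}
Write $\Sigma=s\sum_G(3\Gamma k+v_G(k))$. By \eqref{eq:fibers}, we must estimate the average of $|\WW_k(\ell)|$ over $\ell\in\LL(P)$. Note that $U=U_k(\ell)$ is contained in $A$.

For the lower bound, select in each gadget the blocks $Z_1,\ldots,Z_k$ and the blocks $X_i,Y_i$ for $i\in I$. Here, $I$ is either $[k]$ or $\{0,K+1,\ldots,K+k-1\}$, whichever attains $v_G(k)$. The selected blocks have $\Sigma$ elements in total. Together with $U$, they form an ordinal sum of posets, each of which is a disjoint union of $k$ chains. Thus, every subset of this union that contains $U$ is $\NN$-free and has its indicator function in $\MM(U)$. Theorem~\ref{thm:encoding} gives $|\WW_k(\ell)|\geq2^\Sigma$ for every $\ell$.

For the upper bound, let $w\in\WW_k(\ell)$, and let $m_B$ be the number of the chains $C_1,\ldots,C_k$ that meet a block $B$. There are $O(1)$ possibilities for the numbers $m_B$. The function $\sum_i\one_{C_i}$ determines $w$. It is at most $m_B$ on $B$, it equals $\one_U$ on $A$, and it has $s^{O(1)}$ possible restrictions to the anchors, since a chain meets each antichain at most once. Hence, the number of $w\in\WW_k(\ell)$ with given numbers $m_B$ is at most
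\begin{equation}\label{eq:blocks}
s^{O(1)}\prod_B(m_B+1)^{|B|}.
\end{equation}
In particular, $|\WW_k(\ell)|\leq s^{O(1)}(K+1)^q$. The restriction of a uniformly random $\ell$ to each gadget is uniform. By Lemma~\ref{lem:good} and the choice of $R$, those $\ell$ that fail to be good on some gadget contribute only $s^{O(1)}$ to the average.

We may therefore assume that $\ell$ is good on every gadget. By \eqref{eq:blocks}, it suffices to show that the blocks of each gadget $G$ satisfy
\begin{equation}\label{eq:goal}
\sum_B|B|\log_2(m_B+1)\leq s\bigl(3\Gamma k+v_G(k)\bigr).
\end{equation}
A chain meets at most one block in each level, so the $m_B$ in each level sum to at most $k$. It follows that the sum of $\log_2(m_B+1)$ over a level is at most $k$. It is at most $k-\log_2(4/3)$ unless exactly $k$ of the $m_B$ in that level equal $1$. If this loss occurs in some level, then the left side of \eqref{eq:goal} is at most
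\[\Gamma s\bigl(3k-\log_2(4/3)\bigr)+2ks\max_i\omega_i\leq3\Gamma ks.\]

In the remaining case, each of the $k$ chains meets exactly one block in each level, and no block is met by two of them. The left side of \eqref{eq:goal} is then the total size of the blocks that are met. To prove \eqref{eq:goal}, we need only show that $X_0$ and a block $Y_t$ with $t\in[K]$ cannot both be met. Suppose that $C_i$ meets $X_0$ and that $C_j$ meets $Y_t$. Then $C_i$ meets $Y_0$, which is the only block of the second level above $X_0$. Similarly, $C_j$ meets $X_t$. In particular, $i\neq j$.

If $i>j$, let $x$ be the largest element of $C_i\cap X_0$, let $y$ be the smallest element of $C_i\cap Y_0$, and choose $z\in C_j\cap X_t$. If $j>i$, let $x$ be the largest element of $C_j\cap Y_t$, let $y$ be the smallest element of $C_j$ in the third level, and choose $z\in C_i\cap Y_0$. In both cases, $x$ and $y$ are consecutive in their chain, because no anchor lies between two elements of the core. We also have $z<_Py$, and each of $x$ and $z$ lies in only one of $C_1,\ldots,C_k$. Lemma~\ref{lem:skip} gives $\ell(z)\leq\ell(x)$, which contradicts the assumption that $\ell$ is good.
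\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
We use one gadget $G_j$ for each $j\in\{2,\ldots,K-1\}$. If $\epsilon_j>0$, take $\omega_0=j\epsilon_j$ and $\omega_1=\cdots=\omega_K=\epsilon_j$, so that $v_{G_j}(k)=\epsilon_j\max\{j,k\}$. If $\epsilon_j\leq0$, take $\omega_1=\cdots=\omega_j=-\epsilon_j$ and set the other weights to $0$, so that $v_{G_j}(k)=-\epsilon_j\min\{j,k\}$. In either case, for $2\leq k\leq K-1$, the second difference
\[v_{G_j}(k-1)-2v_{G_j}(k)+v_{G_j}(k+1)\]
equals $\epsilon_j$ if $k=j$ and $0$ otherwise. The poset in Lemma~\ref{lem:value} has $\Theta(s)$ elements, and taking second differences in that lemma proves the theorem.
\end{proof}

\section{Open Problems}\label{sec:open}

The bounds in Theorem~\ref{thm:product} differ by a power of $\log n$, and we have not been able to close this gap even for products of two chains. We expect these posets to have the same limit law as bubble sort.

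\begin{conjecture}
Let $P$ range over products of two chains with $n=|P|\to\infty$. For every $z\geq0$, we have $\Pr(n-T>z\sqrt n)\to e^{-z^2/2}$.
\end{conjecture}

The counterexamples in Section~\ref{sec:lc} depend on the failure of $\NN$-freeness. It is therefore still possible that the log-concavity theorem of \cite{Bayer} extends to the setting of Theorem~\ref{thm:main}.

\begin{question}
Is $a_0(P),\ldots,a_{n-1}(P)$ log-concave for every series-parallel poset $P$? Is it log-concave for every rooted forest?
\end{question}

Finally, our proof of Theorem~\ref{thm:main} treats each $k$ separately. It would be interesting to find a single natural bijection from the labelings of a series-parallel poset to $\LL(P)\times\LL(P^*)$ that explains the theorem for all $k$ at once.

\end{document}
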